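\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The dPfaff curve and the range of universality]{The elliptic curve of the dispersionless Pfaff hierarchy and the exact range of universality in random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodama and Pierce proved that every solution of the dispersionless Toda hierarchy solves the dispersionless Pfaff hierarchy. The solutions obtained in this way have a singular spectral curve. In this paper we determine exactly when the leading order free energy of a random matrix ensemble solves the dispersionless Pfaff hierarchy. The eigenvalues may be real or complex, and the potential is any lower semicontinuous function symmetric about the real axis. The two point functions exist for all but countably many values of the total mass. Wherever they exist, the hierarchy holds if and only if the droplet, with its holes filled in, is connected or consists of two mirror images. In the second case the spectral curve is a smooth elliptic curve. It is the Schottky double of the exterior of the droplet, and its nome is the ratio of the radii of a conformally equivalent annulus. This gives the hierarchy a geometric meaning of the kind asked for by Akhmedova and Zabrodin. For real eigenvalues we obtain the converse of the Kodama--Pierce theorem.

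We also show that the two point functions of these free energies obey no universal polynomial relation besides those of the hierarchy, and we compute them for a lemniscate potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

This section recalls the two hierarchies, the ensembles, and the potential theory used later. The orthogonal and symplectic matrix integrals are $\tau$-functions of the Pfaff lattice \cite{AvM}. Takasaki \cite{T07,T09} derived the dispersionless Pfaff (dPfaff) hierarchy and found an elliptic curve in it. Kodama and Pierce \cite{KP} proved that the dispersionless Toda (dToda) hierarchy implies the dPfaff hierarchy, and drew from this a leading order universality of the unitary, orthogonal and symplectic ensembles.

The curve of these solutions is singular, and the singular case has since been studied in detail. It is a dispersionless limit of the B-Toda, C-Toda and large BKP hierarchies, and it governs conformal maps of simply connected domains symmetric about the real axis (see \cite{TZ,Z24,SZ} and the recent preprint \cite{BKP}). The smooth curve has been uniformized by theta functions, and reductions of the hierarchy have been constructed \cite{AZ,ATZ,SZ}. Akhmedova and Zabrodin \cite{AZ} noticed a resemblance to boundary problems in doubly connected domains, and left the geometric meaning of the hierarchy as an open question. We have not found an answer in the literature, nor a criterion deciding which matrix models satisfy the hierarchy.

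The present paper gives both. Theorem \ref{main} says that a free energy satisfies the dPfaff hierarchy precisely when its filled droplet becomes connected after $z$ is identified with $\bar z$. Sufficiency for a connected droplet with smooth boundary is in substance contained in the works just quoted. The new points are the case of two components, the necessity of the condition, and the absence of any regularity assumption.

\subsection{The dToda and dPfaff hierarchies}
For a function $F(T_0,\T)$, $\T=(T_1,T_2,\ldots)$, write $F_n=\partial F/\partial T_n$ and $F_{mn}=\partial^2F/\partial T_m\partial T_n$. The $F_{mn}$ are called the two point functions. Put
\begin{gather*}
D(\lambda)=\sum_{n\ge1}\frac{1}{n\lambda^n}\frac{\partial}{\partial T_n},\qquad
R=e^{F_{00}},\qquad G_2=F_{02}-F_{01}^2-4F_{11},\\
p(\lambda)=\lambda e^{-D(\lambda)F_0},\qquad q(\lambda)=\lambda-F_{01}-2D(\lambda)F_1 .
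\end{gather*}
We use the normalization of \cite[Sections 2.1 and 4.2]{KP}. The dToda hierarchy is
\begin{equation}\label{toda}
1-\frac{R}{p(\lambda)p(\mu)}=e^{-D(\lambda)D(\mu)F},\qquad \lambda=p+F_{01}+\frac Rp .
\end{equation}
The dPfaff hierarchy is the pair
\begin{gather}
1-\frac{R^2}{p(\lambda)^2p(\mu)^2}=e^{-2D(\lambda)D(\mu)F}\,\frac{q(\lambda)-q(\mu)}{\lambda-\mu},\label{kernel}\\
q^2=p^2+G_2+\frac{R^2}{p^2}.\label{curve}
\end{gather}
These are identities of series in $\lambda^{-1}$ and $\mu^{-1}$. Their coefficients are polynomial relations among $R$ and the $F_{mn}$, so one may ask whether they hold at a single point $(T_0,\T)$. The lowest relation in \eqref{kernel} is
\begin{equation}\label{first}
-\tfrac23F_{13}+2F_{11}^2+\tfrac12F_{22}=R^2 .
\end{equation}
With $w=p^2/R$ and $\kappa=-G_2/R$, equation \eqref{curve} becomes the dPfaff curve
\begin{equation}\label{curvew}
q^2=R\,(w+w^{-1}-\kappa).
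\end{equation}
It has genus one unless $\kappa=\pm2$.

\begin{Theorem}[Kodama--Pierce {\cite[Section 5.2]{KP}}]\label{KPthm}
The relations \eqref{toda} imply \eqref{kernel} and \eqref{curve}, with $\kappa=2$.
\end{Theorem}

\subsection{Ensembles of random matrices}
A set or function is called \emph{symmetric} if it is invariant under $z\mapsto\bar z$. Throughout the paper, $K\subset\mathbb C$ is a symmetric compact set. The potential $V:K\to(-\infty,+\infty]$ is symmetric, lower semicontinuous, and finite on a set of positive logarithmic capacity. For real $T_k$, of which only finitely many are nonzero, put
\[
V_\T(z)=V(z)-\sum_{k\ge1}T_k\re z^k .
\]
The cutoff $K$ allows all the times to be switched on. Let
\[
U^\nu(z)=-\int\log|z-\zeta|\,d\nu(\zeta),\qquad I(\nu)=\int U^\nu d\nu .
\]
For $T_0>0$ the \emph{free energy} is
\begin{equation}\label{free}
F(T_0,\T)=\max_\nu J(\nu),\qquad J(\nu)=-I(\nu)-\int V_\T\,d\nu ,
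\end{equation}
where $\nu$ runs over the positive measures on $K$ of mass $T_0$.

This one function is the leading order of all the following integrals, in which $\alpha$ is length or area on $K$:
\begin{align*}
Z^{(\beta)}_n&=\int_{K^n}\prod_{i<j}|z_i-z_j|^\beta\prod_j e^{-\frac\beta2NV_\T(z_j)}\,d\alpha(z_j),\\
Z^{\rm sp}_n&=\int_{K^n}\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_j|z_j-\bar z_j|^2e^{-2NV_\T(z_j)}\,d\alpha(z_j).
\end{align*}
For a real interval $K$ and $\beta=1,2,4$, the first integral is the orthogonal, unitary or symplectic ensemble. For a disc and $\beta=2$ it is the normal matrix ensemble. The second integral is the planar symplectic ensemble, which generalizes the quaternionic Ginibre ensemble (see for example \cite{Ka,BF}). By de Bruijn's formula, $Z^{\rm sp}_n/n!$ is the Pfaffian of
\[
m_{jk}=\int_K(z^j\bar z^k-z^k\bar z^j)(z-\bar z)e^{-2NV_\T}d\alpha,\qquad 0\le j,k<2n .
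\]
In the times $t_l=NT_l$ one has $\partial m_{jk}/\partial t_l=m_{j+l,k}+m_{j,k+l}$, so it is a $\tau$-function of the Pfaff lattice \cite{AvM}. For continuous $V$ and $n/N\to T_0$,
\begin{equation}\label{limit}
N^{-2}\log Z_n^{(\beta)}\to\tfrac\beta2F,\qquad N^{-2}\log Z^{\rm sp}_n\to2F .
\end{equation}
The first limit is classical. Appendix A gives the standard argument for the second, for the sets $K$ of our examples. The factor $2$ is the rescaling $F_{mn}\to2F_{mn}$ of \cite{KP}, which is already built into \eqref{kernel} and \eqref{curve}. No proof below depends on \eqref{limit}.

\subsection{Facts from potential theory}
A set of capacity zero is called polar, and ``q.e.'' means outside a polar set. Measures of finite energy do not charge polar sets. For a nonpolar compact set $A$, let $\Omega_A$ be the component of $\hat{\mathbb C}\setminus A$ containing $\infty$. Let $g_A(z,\zeta)$ be the Green function of $\Omega_A$, extended by zero, and write
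\[
g_A(z)=g_A(z,\infty)=\log|z|-\log\capa A+o(1),\qquad g_A\eta=\int g_A(\cdot,\zeta)\,d\eta(\zeta).
\]

\begin{Theorem}[see {\cite[Chapters I and II]{ST}}]\label{pot}
The following statements hold.
\begin{itemize}
\item[(a)] The maximizer $\nu$ in \eqref{free} exists and is unique, and $U^\nu$ is locally bounded. Among measures of finite energy and mass $T_0$ it is characterized by the existence of a constant $\ell$ such that $2U^\nu+V_\T\ge\ell$ q.e.\ on $K$ and $2U^\nu+V_\T\le\ell$ on $\operatorname{supp}\nu$.
\item[(b)] A compactly supported signed measure $\xi$ of mass zero and finite energy has $I(\xi)\ge0$.
\item[(c)] (Domination.) Let $\nu_1,\nu_2$ be compactly supported positive measures of equal mass, with $I(\nu_1)<\infty$. If $U^{\nu_1}\le U^{\nu_2}+c$ holds $\nu_1$-a.e., then it holds everywhere.
\item[(d)] (Balayage.) Let $\eta\ge0$ have compact support in $\Omega_A\cap\mathbb C$. There are a positive measure $\eta_A$ on $A$, of the same mass and finite energy, and a constant $c$, such that $U^\eta-U^{\eta_A}+c$ vanishes q.e.\ on $A$ and equals $g_A\eta$ in $\Omega_A$.
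\end{itemize}
\end{Theorem}

The \emph{droplet} is $S=S(T_0,\T)=\operatorname{supp}\nu$, and the \emph{filled droplet} is $\hat S=\hat{\mathbb C}\setminus\Omega_S$. Both are symmetric, because $\nu$ is unique. Since $\nu$ has finite energy,
\begin{equation}\label{star}
\text{no nonempty relatively open subset of $S$ is polar.}
\end{equation}
We also use textbook properties of Green functions and polar sets, for which we refer to \cite[Chapters 3--5]{R}.

\subsection{Outline of the paper}
In Section \ref{S:two} we prove that the two point functions exist outside a small exceptional set, and express them by the Green function of the droplet (Theorem \ref{hessian}). In Section \ref{S:curve} we show that the curve equation \eqref{curve} determines the topology of $\Omega_S$ (Lemma \ref{suff} and Proposition \ref{nec}), and that it implies \eqref{kernel} (Proposition \ref{ker}). Section \ref{S:univ} contains the main result (Theorem \ref{main}), the converse of Theorem \ref{KPthm} (Corollary \ref{herm}), and the meaning of the modular parameter (Corollary \ref{modulus}). There we also show that no further relation is universal (Theorem \ref{dense}). Section \ref{S:ex} treats two families of examples, and Appendix A the large $N$ limit.

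\section{The two point functions of the free energy}\label{S:two}
In this section we compute $F_{mn}$ for an arbitrary potential. For smooth droplets the answer is the Hadamard formula used in \cite{WZ,MWZ,KMZ}. On the real line, the dependence on $T_0$ for general potentials was found by Buyarov and Rakhmanov \cite{BR}, and other parameters are treated in \cite{MOR}. The monotonicity of droplets is also familiar \cite{BR,HM}. We give full proofs because we need all the times, in the plane, without smoothness.

\subsection{The times as charges on a circle}
Fix $d$ with $T_k=0$ for $k>d$, and write $\x=(T_0,\ldots,T_d)$. Choose $\rho$ with $K\subset\{|z|<\rho\}$. Let $m$ be normalized arc length on the circle $\Gamma=\{\rho e^{i\theta}\}$, and put
\[
\eta_0=m,\qquad \eta_k=k\rho^k\cos(k\theta)\,m\quad(k\ge1),\qquad \sigma=\sum_{k=0}^dT_k\eta_k .
\]
For $|z|\le\rho$ one has $U^{\eta_0}=-\log\rho$ and $2U^{\eta_k}=\re z^k$. Expanding $I(\nu-\sigma)$ therefore gives $F=W+B$, where
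\begin{equation}\label{WB}
W(\x)=-I(\nu-\sigma)-\int V\,d\nu,\qquad B(\x)=T_0^2\log\rho+\frac14\sum_{k=1}^dk\rho^{2k}T_k^2,
\end{equation}
and $\nu$ is the maximizer. By Theorem \ref{pot}(a) there is a function $\phi=2U^{\nu-\sigma}+\mathrm{const}$ with
\begin{equation}\label{frost}
\phi+V\ge0\ \text{ q.e.\ on }K,\qquad \phi+V\le0\ \text{ on }S .
\end{equation}
Primes will mark the objects attached to a second point $\x'$, and $\eta=\sigma'-\sigma$.

\begin{Lemma}\label{compare}
If $\eta\ge0$, then $S\subset S'$, and
\[
2g_{S'}\eta\le\phi-\phi'\le2g_S\eta\qquad\text{in }\Omega_S .
\]
\end{Lemma}
\begin{proof}
Let $v=\phi-\phi'=2U^{\nu+\eta}-2U^{\nu'}+\mathrm{const}$. By \eqref{frost}, $v\ge0$ q.e.\ on $S'$ and $v\le0$ q.e.\ on $S$. The measures $\nu+\eta$ and $\nu'$ have equal mass, so domination gives $v\ge0$ everywhere.

Suppose that $S$ meets a component $O$ of $\mathbb C\setminus S'$. By \eqref{star}, $v$ vanishes at some point of $S\cap O$. Since $v$ is nonnegative and superharmonic in $O$, it vanishes throughout $O$. Then $\nu(O)=0$, which is absurd. Hence $S\subset S'$.

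With the constants of Theorem \ref{pot}(d), consider
\begin{align*}
v-2(U^\eta-U^{\eta_{S'}}+c')&=2U^{\nu+\eta_{S'}}-2U^{\nu'}+\mathrm{const},\\
2(U^\eta-U^{\eta_S}+c)-v&=2U^{\nu'}-2U^{\nu+\eta_S}+\mathrm{const}.
\end{align*}
The first function is nonnegative q.e.\ on $S'$, and the second q.e.\ on $S$. By domination both are nonnegative everywhere. This proves the upper bound in $\Omega_S$ and the lower bound in $\Omega_{S'}$. Outside $\Omega_{S'}$ the lower bound is just $v\ge0$.
\end{proof}

\begin{Lemma}\label{firstvar}
For any two points $\x,\x'$,
\[
\int\phi'\,d\eta\le W(\x')-W(\x)\le\int\phi\,d\eta .
\]
\end{Lemma}
\begin{proof}
The measure $\xi=\nu'-\nu-\eta$ has mass zero. From \eqref{WB},
\[
W(\x)-W(\x')=I(\xi)-\int\phi\,d\eta+\int(\phi+V)\,d\nu'-\int(\phi+V)\,d\nu .
\]
By \eqref{frost} the last integral vanishes and the one before it is nonnegative. Also $I(\xi)\ge0$. This gives the right inequality. The left one follows by exchanging $\x$ and $\x'$.
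\end{proof}

\subsection{The Green function as the Hessian}
Lemma \ref{compare} shows that $t\mapsto\capa S(t,\T)$ is nondecreasing.

\begin{Definition}
The point $(T_0,\T)$ is \emph{regular} if this function is continuous at $t=T_0$.
\end{Definition}

Thus for each $\T$ all but countably many $T_0$ give regular points. For nonpolar compact $A\subset K$, the function
\[
H_A(z,\zeta)=g_A(z,\zeta)+\log|z^{-1}-\zeta^{-1}|
\]
is harmonic in each variable on a neighborhood of $\{|z|\ge\rho\}\cup\{\infty\}$, and $H_A(\infty,\infty)=-\log\capa A$. On $\Gamma\times\Gamma$ we have
\begin{equation}\label{fourier}
-\log|z^{-1}-\zeta^{-1}|=\log\rho+\sum_{k\ge1}\frac{\cos k(\theta-\theta')}{k}.
\end{equation}
The mean value property now gives
\begin{equation}\label{mean}
\iint g_A\,dm\,dm=\log\rho-\log\capa A .
\end{equation}

\begin{Theorem}\label{hessian}
The free energy is $C^1$ in any finite set of times. The derivative $F_{00}$ exists exactly at the regular points. At such a point all $F_{mn}$ exist, and for real $\lambda,\mu$ of modulus greater than $\rho$,
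\begin{equation}\label{green}
\Bigl(\frac{\partial}{\partial T_0}+2D(\lambda)\Bigr)\Bigl(\frac{\partial}{\partial T_0}+2D(\mu)\Bigr)F=-2H_S(\lambda,\mu).
\end{equation}
The $F_{mn}$ are continuous on the set of regular points.
\end{Theorem}
\begin{proof}
Let $\x'$ be close to $\x$. Put $\epsilon=C|\x'-\x|$, with $C$ a fixed constant so large that $|\eta|\le\epsilon m$. Let $\x^\pm$ be obtained from $\x$ by replacing $T_0$ with $T_0\pm\epsilon$. Both $\sigma$ and $\sigma'$ lie between $\sigma^-$ and $\sigma^+$. By Lemma \ref{compare}, both $S$ and $S'$ lie between $S^-$ and $S^+$, so that
\begin{equation}\label{sandwich}
g_{S^+}\le g_S,\ g_{S'}\le g_{S^-}.
\end{equation}
Apply Lemma \ref{compare} to the pair $(\x^-,\x)$, for which the charge increases by $\epsilon m$. Apply it also to $(\x^-,\x')$, for which it increases by $\eta+\epsilon m\le2\epsilon m$. Subtracting and using \eqref{sandwich}, we get on $\Gamma$
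\[
|\phi-\phi'-2g_S\eta|\le6\epsilon\,(g_{S^-}m-g_{S^+}m).
\]
By \eqref{mean} this gives
\begin{equation}\label{L1}
\int|\phi-\phi'-2g_S\eta|\,dm\le6\epsilon\log\frac{\capa S^+}{\capa S^-}.
\end{equation}
In particular $\int|\phi-\phi'|\,dm=O(\epsilon)$. Lemma \ref{firstvar} then shows that $W$ is $C^1$, with $\partial W/\partial T_k=\int\phi\,d\eta_k$.

At a regular point the right side of \eqref{L1} is $o(\epsilon)$. Hence the gradient of $W$ is differentiable there, and
\[
\frac{\partial^2W}{\partial T_j\partial T_k}=-2\iint g_S\,d\eta_j\,d\eta_k .
\]
By \eqref{fourier}, the corresponding derivative of $B$ is $-2\iint\log|z^{-1}-\zeta^{-1}|\,d\eta_j\,d\eta_k$. Since $d$ is arbitrary, we have for all $j,k\ge0$
\begin{equation}\label{Fjk}
F_{jk}=-2\iint H_S\,d\eta_j\,d\eta_k .
\end{equation}
For real $\lambda$, the measure $\eta_0+2\sum_{k\ge1}\eta_k/(k\lambda^k)$ is the harmonic measure of $\{|z|>\rho\}$ seen from $\lambda$. Summing \eqref{Fjk} therefore gives \eqref{green}. Continuity at regular points follows from \eqref{sandwich} and \eqref{mean}.

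Finally, Lemma \ref{compare} with $\eta=\epsilon m$, together with \eqref{mean}, gives
\[
2\log\capa S(t,\T)\le\frac{F_0(t+\epsilon,\T)-F_0(t,\T)}{\epsilon}\le2\log\capa S(t+\epsilon,\T).
\]
So $F_0$ is an indefinite integral in $t$ of the monotone function $2\log\capa S$. It is differentiable exactly where that function is continuous.
\end{proof}

\section{The dPfaff curve and the Green function}\label{S:curve}
In this section $S\subset\{|z|<\rho\}$ is any nonempty symmetric compact set with property \eqref{star}, and the numbers $F_{mn}$ are defined by \eqref{Fjk}. We show that the dPfaff relations for these numbers amount to a condition on the topology of $\Omega=\Omega_S$. We write $g$ for $g_S$. By \eqref{Fjk}, the series $p$, $q$ and $w$ converge near $\infty$ and have real coefficients.

\subsection{The meaning of $w$ and $q$}
Define, with $\epsilon$ real,
\[
\psi(z)=\frac{\partial}{\partial\epsilon}\,g(z,1/\epsilon)\Big|_{\epsilon=0}.
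\]
This function is symmetric and harmonic in $\Omega\setminus\{\infty\}$, and $\psi-\re z$ is harmonic at $\infty$. Harnack's inequality in the second variable gives
\begin{equation}\label{harnack}
|\psi(z)|\le2\rho\,g(z)\qquad(z\in\Omega,\ |z|\le\rho).
\end{equation}

\begin{Lemma}\label{meaning}
We have $R=(\capa S)^2$. Near $\infty$, $\log|w|=2g$ and $\re q=\psi$. For large real $\lambda,\mu$,
\begin{equation}\label{DD}
e^{4D(\lambda)D(\mu)F}=\frac{R\,w(\lambda)w(\mu)\,e^{-2g(\lambda,\mu)}}{(\lambda-\mu)^2}.
\end{equation}
\end{Lemma}
\begin{proof}
Putting $\mu=\infty$ in \eqref{green} gives $F_{00}+2D(\lambda)F_0=2\log|\lambda|-2g(\lambda)$. This yields the value of $R$, and $\log w=2g$ on the real axis. Differentiating \eqref{green} in $\mu^{-1}$ at $0$ gives $2(\lambda-q)=2(\lambda-\psi)$ on the real axis. A symmetric harmonic function that vanishes on a real interval has zero gradient there, and so is identically zero. Hence both identities hold off the axis as well. Substituting the formula for $D(\lambda)F_0$ in \eqref{green} gives \eqref{DD}.
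\end{proof}

It follows that $w$ and $q$ continue analytically along every path in $\Omega\setminus\{\infty\}$. A closed path multiplies $w$ by a number of modulus one and adds an imaginary constant to $q$.

\subsection{The curve equation and the topology of the droplet}
We call $\hat S$ a \emph{mirror pair} if it has exactly two components and conjugation exchanges them.

\begin{Lemma}\label{suff}
If $\hat S$ is connected or is a mirror pair, then \eqref{curve} holds.
\end{Lemma}
\begin{proof}
The flux of $g$ through a large circle is $2\pi$, and that of $\psi$ is $0$. In the case of a mirror pair, a symmetric harmonic function has equal fluxes around the two components. These fluxes are therefore $\pi$ for $g$ and $0$ for $\psi$. In both cases the conjugate function of $2g$ has periods in $2\pi\mathbb Z$, and that of $\psi$ has none. So $w$ and $q$ are single valued in $\Omega$.

The function $f=q^2-R(w+w^{-1})$ is holomorphic in $\Omega$. This includes $\infty$, where the terms in $\lambda^2$ and $\lambda$ cancel and $f(\infty)=G_2$.

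By \eqref{star}, no component of $\hat S$ is a point. Thus $\Omega$ can be mapped conformally onto a disc or a nondegenerate annulus. On the boundary circles $g$ tends to $0$, and by \eqref{harnack} so does $\psi$. By reflection, $w$ and $q$ extend analytically across these circles, where $|w|=1$ and $\re q=0$. Hence $f$ is real on the boundary, and so it is constant.
\end{proof}

For real $\kappa$, let $X$ be the part of the Riemann surface of \eqref{curvew} that lies over $\{|w|>1\}\cup\{\infty\}$. It is a double cover of a disc. There is one branch point $\infty_X$ over $w=\infty$. When $|\kappa|>2$ there is a second one, over the root $w_0$ of $w+w^{-1}=\kappa$ with $|w_0|>1$. So $X$ is conformally a disc if $|\kappa|\le2$ and an annulus otherwise. Its Green function with pole $\infty_X$ is $\frac12\log|w|$.

\begin{Proposition}\label{nec}
Suppose that \eqref{curve} holds. Then $\Phi=(w,q)$ is a conformal bijection of $\Omega$ onto $X$, and $\kappa\ge2$. If $\kappa=2$, then $\hat S$ is connected. If $\kappa>2$, then $\hat S$ is a mirror pair.
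\end{Proposition}
\begin{proof}
\emph{Step 1: $\Phi$ is single valued.} Let a closed path change $(w,q)$ into $(aw,q+b)$. Equation \eqref{curvew} persists under continuation, so near $\infty$
\[
2bq+b^2=R\,\bigl((a-1)w+(a^{-1}-1)w^{-1}\bigr).
\]
Here $Rw\sim\lambda^2$ and $q\sim\lambda$. This forces first $a=1$ and then $b=0$. Since $\log|w|=2g>0$, we get a holomorphic map $\Phi:\Omega\to X$. It takes the value $\infty_X$ only at $\infty$.

\emph{Step 2: $\Phi$ is injective.} We use the case of equality in Lindel\"of's principle (see \cite{He}). Let $G_X$ be the Green function of $X$. For $\zeta\in\Omega\setminus\{\infty\}$ put
\[
L(z)=G_X(\Phi(z),\Phi(\zeta))-g(z,\zeta).
\]
This function is superharmonic in $\Omega\setminus\{\zeta\}$, and it is nonnegative by the subordination principle \cite[Section 4.4]{R}. By the symmetry of Green functions,
\[
L(\infty)=\tfrac12\log|w(\zeta)|-g(\zeta)=0 .
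\]
Hence $L\equiv0$. If $\Phi(z)=\Phi(\zeta)$ for some $z\ne\zeta$, then $L(z)=+\infty$, which is impossible.

\emph{Step 3: $\Phi$ is surjective.} Let $Y=\Phi(\Omega)$ and $E=X\cap\partial Y$. By conformal invariance, the Green function of $Y$ with pole $\infty_X$ is $\frac12\log|w|$. A Green function tends to zero at quasi-every boundary point, whereas $\log|w|>0$ on $E$. So $E$ is polar. A closed polar set does not separate $X$, and therefore $Y=X\setminus E$.

The inverse of $\Phi$ is bounded near $E$, so it extends to a holomorphic map $\Psi:X\to\hat{\mathbb C}$. For $e\in E$ the point $\Psi(e)$ lies in $\overline\Omega$. It is not in $\Omega$, since otherwise $e=\Phi(\Psi(e))\in Y$. Thus $\Psi(E)\subset\partial\Omega\subset S$, and $\Psi(E)=S\cap\Psi(X)$. This set is polar and relatively open in $S$. By \eqref{star} it is empty, and $Y=X$.

\emph{Step 4: $\kappa\ge2$.} Take points of $X$ with $w\to1$. At their preimages $g\to0$, so the preimages eventually lie in $|z|\le\rho$. By \eqref{harnack}, $\re q\to0$. But $q^2\to R(2-\kappa)$, and so $2-\kappa\le0$.

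\emph{Step 5: the topology.} If $\kappa=2$, then $\Omega$ is simply connected, so $\hat S$ is connected. If $\kappa>2$, then $\Omega$ is doubly connected, so $\hat S$ has two components. The map $\Phi$ carries conjugation to $(w,q)\mapsto(\bar w,\bar q)$. The fixed points of this involution are the points of $X$ over $w_0\le w\le\infty$, and they form a compact set. Hence $\Omega\cap(\mathbb R\cup\{\infty\})$ is compact. It is also open and nonempty in $\mathbb R\cup\{\infty\}$, so it is all of it. Thus $\hat S$ misses the real axis, and conjugation exchanges its two components.
\end{proof}

\subsection{The kernel equation}
\begin{Proposition}\label{ker}
Equation \eqref{curve} implies \eqref{kernel}.
\end{Proposition}
\begin{proof}
By Proposition \ref{nec} we may compute the Green function on $X$, with $\kappa\ge2$. Let $\mu$ be large and positive, and let $(w',q')=\Phi(\mu)$. Both coordinates are large and positive. On $X$ consider
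\[
M=\frac{(q-q')(w-w')}{(q+q')(ww'-1)} .
\]
The curve gives
\begin{equation}\label{diff}
q^2-q'^2=R\,(w-w')\Bigl(1-\frac1{ww'}\Bigr).
\end{equation}
So on $X$ the factor $q-q'$ vanishes only at $(w',q')$, and $q+q'$ only at $(w',-q')$. Both zeros are simple, and $w-w'$ has a simple zero at each of the two points. The factor $ww'-1$ does not vanish, and $M(\infty_X)=1/w'$. Hence $M$ has a double zero at $(w',q')$ and no other zero or pole.

When $|w|=1$, the inequality $\kappa\ge2$ makes $q$ imaginary. There $|q-q'|=|q+q'|$ and $|w-w'|=|ww'-1|$, so $|M|=1$. It follows that $e^{-2g(z,\mu)}=|M(\Phi(z))|$.

For large positive $z=\lambda$ we have $M\ge0$. Insert this in \eqref{DD} and eliminate $R(w-w')$ by \eqref{diff}. The result is
\[
e^{4D(\lambda)D(\mu)F}=\left(\frac{q-q'}{(\lambda-\mu)\bigl(1-1/(ww')\bigr)}\right)^2 .
\]
The quantity in brackets is positive. Taking square roots gives \eqref{kernel} for large positive $\lambda,\mu$, and hence as an identity of series.
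\end{proof}

\section{Universality of the dPfaff hierarchy}\label{S:univ}
We now return to the free energy. We first find the exact range in which it solves each of the two hierarchies. We then show that the dPfaff relations are the only ones shared by all free energies in that range.

\subsection{The range of the two hierarchies}
\begin{Theorem}\label{main}
Let $F$ be the free energy \eqref{free} of any potential $V$. Let $(T_0,\T)$ be a point at which $F_{00}$ exists; for each $\T$ this excludes at most countably many $T_0$. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ satisfies the dPfaff hierarchy \eqref{kernel}, \eqref{curve} at this point;
\item[(b)] $F$ satisfies the curve equation \eqref{curve} at this point;
\item[(c)] the filled droplet $\hat S$ is connected or is a mirror pair.
\end{itemize}
If $\hat S$ is connected, then $\kappa=2$. If it is a mirror pair, then
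\begin{equation}\label{kappa}
\kappa=2\cosh\bigl(2g_S(x_*)\bigr)>2,
\end{equation}
where $x_*$ is the unique critical point of $g_S$ in $\Omega_S$, and the dPfaff curve \eqref{curvew} is the Schottky double of $\Omega_S$.

Moreover, $F$ satisfies the dToda hierarchy at this point if and only if $S$ is a real interval.
\end{Theorem}
\begin{proof}
By Theorem \ref{hessian}, the two point functions are the numbers studied in Section \ref{S:curve}. Statements (a) and (b) are equivalent by Proposition \ref{ker}. Statements (b) and (c) are equivalent by Lemma \ref{suff} and Proposition \ref{nec}. That proposition also shows that $\kappa=2$ exactly when $\hat S$ is connected.

Let $\kappa>2$. The critical points of $g_S=\frac12\log|w|$ are the zeros of $dw$ on $X$. The only one is the branch point over $w_0$. So $w_0=e^{2g_S(x_*)}$, which gives \eqref{kappa}. The antiholomorphic involution $(w,q)\mapsto(1/\bar w,-\bar q)$ of the curve fixes every point with $|w|=1$, and exchanges $X$ with the part $|w|<1$. Thus the curve is the double of $X\cong\Omega_S$.

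If $\kappa=2$, then $X$ is parametrized by $w=p^2/R$, $q=p-R/p$ with $|p|>\sqrt R$. So $p$ maps $\Omega_S$ conformally onto $\{|p|>\sqrt R\}$.

Suppose that \eqref{toda} holds. By Theorem \ref{KPthm}, (a) holds with $\kappa=2$. The inverse of $p$ is $p+F_{01}+R/p$, so $\hat S$ is a real interval, and so is $S$. Conversely, let $S$ be a real interval. Then the inverse of $p$ has this form, which is the second equation in \eqref{toda}. It gives
\[
\lambda-\mu=\bigl(p(\lambda)-p(\mu)\bigr)\Bigl(1-\frac{R}{p(\lambda)p(\mu)}\Bigr).
\]
Substituting this and $q=p-R/p$ in \eqref{kernel}, we obtain the square of the first equation in \eqref{toda}. Both sides of that equation have constant term $1$, so it holds.
\end{proof}

A subset of the real axis has no holes and is never a mirror pair. This gives the converse of Theorem \ref{KPthm} for the ensembles considered in \cite{KP}.

\begin{Corollary}\label{herm}
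Let $K\subset\mathbb R$. At a regular point, the dPfaff hierarchy holds if and only if the dToda hierarchy holds, and both hold if and only if the droplet is a single interval.
\end{Corollary}

With several cuts, the leading orders of the unitary, orthogonal and symplectic ensembles still agree by \eqref{limit}, but they solve neither hierarchy. This is consistent with the Whitham description of multiply connected domains \cite{KMZ}, and with the theta functions in the Pfaffian Fay identities of \cite{BB}.

Akhmedova and Zabrodin \cite[Section 2.2]{AZ} use the function $2F$ and the time $t_0=2T_0$. They identify the curve \eqref{curvew} with $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ by means of
\[
w=\frac{\theta_4(u|\tau)^2}{\theta_1(u|\tau)^2},\qquad
\kappa=\frac{\theta_2(0|\tau)^2}{\theta_3(0|\tau)^2}+\frac{\theta_3(0|\tau)^2}{\theta_2(0|\tau)^2}.
\]
Each $\kappa>2$ corresponds to exactly one $\tau\in i\mathbb R_{>0}$.

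\begin{Corollary}\label{modulus}
If $\hat S$ is a mirror pair, then $\Omega_S$ is conformally equivalent to the annulus $\{e^{i\pi\tau}<|\zeta|<1\}$.
\end{Corollary}
\begin{proof}
We have $w(\bar u)=\overline{w(u)}$ and $w(u+\tau/2)=1/w(u)$. Hence $|w|=1$ on the lines $\operatorname{Im}u=\pm|\tau|/4$. Between them $w$ has a pole and no zero, so $|w|>1$ there, and $|w|<1$ on the other half of the torus. Thus $X$ is this strip modulo $\mathbb Z$. A multiple of $e^{2\pi iu}$ maps it onto the stated annulus.
\end{proof}

\begin{Remark}
If $K$ lies on the imaginary axis, then $F$ does not depend on the odd times. This is the reduction studied in \cite[Section 4.1]{KP}. Theorem \ref{main} shows that the hierarchy then holds exactly for droplets $i[-b,b]$ and $\pm i[a,b]$ with $0<a<b$. So the two families of solutions in \cite{KP} are represented by droplets lying on the two axes.
\end{Remark}

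\subsection{No other relation is universal}
\begin{Theorem}\label{dense}
Let $\mathcal P$ be a polynomial in $R$ and finitely many $F_{mn}$ with $m+n>0$. Suppose that for every continuous potential on a disc, $\mathcal P$ vanishes at all regular points where $\hat S$ is a mirror pair. Then $\mathcal P$ vanishes on every solution of the dPfaff hierarchy.
\end{Theorem}
\begin{proof}
As observed in \cite[Section 4.2]{KP}, equation \eqref{curve} expresses each $F_{1n}$ as a polynomial in $R$, $G_2$ and the $F_{0k}$ with $k\ge1$. Equation \eqref{kernel} then does the same for every $F_{mn}$ with $m,n\ge1$. So on solutions $\mathcal P$ equals a polynomial in $(R,G_2,F_{01},\ldots,F_{0d})$ for some $d$. By Theorem \ref{main}, it is enough to show that mirror pairs realize a nonempty open set of such vectors in $\mathbb R^{d+2}$.

We first construct potentials with prescribed droplets. Let $A$ be a mirror pair of nondegenerate continua with connected complement. Take $V=g_A^2$ on a large disc, and $\T=0$. The equilibrium measure $\omega_t$ of $\{g_A\le t\}$ satisfies $U^{\omega_t}=-\max(g_A,t)-\log\capa A$. For $\nu=\int_0^{T_0}\omega_t\,dt$ this gives
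\[
2U^\nu+V=\bigl(\max(g_A-T_0,0)\bigr)^2+\mathrm{const}.
\]
By Theorem \ref{pot}(a), $\nu$ is the maximizer, and $\hat S=\{g_A\le T_0\}$. Its capacity is $e^{T_0}\capa A$, so the point is regular.

Now let $O_r=\{|z^2+1|>r\}\cup\{\infty\}$ for $0<r<1$. Its complement is a mirror pair. Its Green function is $\frac12\log(|z^2+1|/r)$, with critical point $0$. Consider
\[
f(z)=az+\sum_{j=0}^{d-1}b_j\Bigl(\frac{z}{z^2+1}\Bigr)^j ,
\]
with real $a$ near $1$ and small real $b_j$. The difference quotients of the summands are bounded on $O_{1/4}\times O_{1/4}$, so $f$ is univalent on $O_{1/4}$. Let $A$ be the complement of $f(O_{1/4})$, and take $T_0=\frac12\log4r$ with $r$ near $\frac12$. Then $\Omega_S=f(O_r)$. Lemma \ref{meaning} and \eqref{kappa} give
\[
\kappa=r+r^{-1},\qquad R=a^2r,\qquad p(f(z))=a\sqrt{z^2+1}.
\]
Differentiating the last identity in $b_{k-1}$ gives $\partial p/\partial b_{k-1}=-a^{k-1}\lambda^{1-k}+O(\lambda^{-k})$. Hence $F_{0j}$ is independent of $b_{k-1}$ for $j<k$, and $\partial F_{0k}/\partial b_{k-1}=ka^{k-1}$. The map
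\[
(r,a,b_0,\ldots,b_{d-1})\mapsto(\kappa,R,F_{01},\ldots,F_{0d})
\]
therefore has a triangular Jacobian with nonzero diagonal. Its image contains an open set. Since $G_2=-\kappa R$, the proof is complete.
\end{proof}

\section{Explicit solutions}\label{S:ex}
Theorem \ref{main} is a pointwise statement. Here we first give a potential for which the two point functions can be written down. We then give a class of potentials whose free energy solves the hierarchy, with a smooth curve, on an open set of times.

\subsection{The lemniscate potential}
Let $V_\pm=|z^2\pm1|^2$ on a large disc, and let $\T=0$. Write $T_0=2r^2$. The equilibrium measure $\omega_s$ of $\{|z^2\pm1|\le s\}$ has potential $-\frac12\log\max(|z^2\pm1|,s)$. Integration shows that $\int_0^r4s\,\omega_s\,ds$ satisfies the conditions of Theorem \ref{pot}(a). Hence
\[
S=\{|z^2\pm1|\le r\},\qquad \capa S=\sqrt r ,
\]
and all these points are regular.

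For $r\ge1$ both droplets are connected. For $r<1$ the droplet of $V_+$ is a mirror pair, while that of $V_-$ consists of two ovals meeting the real axis. So the dPfaff hierarchy holds for $V_+$ at every $r$, and its curve passes from smooth to singular at $r=1$. For the rotated potential $V_-$ the hierarchy fails when $r<1$.

\begin{Proposition}
For $V_+$ and $0<r<1$, one has $R=r$, $\kappa=r+r^{-1}$, $p^2=\lambda^2+1$, and
\begin{equation}\label{cassini}
2D(\lambda)D(\mu)F=\log\frac{\lambda+\mu}{q(\lambda)+q(\mu)},\qquad q(\lambda)=\lambda\sqrt{1-\frac{r^2}{\lambda^2+1}} .
\end{equation}
In particular, with $C_l$ the Catalan numbers,
\begin{align*}
F_{1,2k+1}&=(2k+1)\sum_{l=0}^k(-1)^{k-l}\binom klC_l\Bigl(\frac r2\Bigr)^{2l+2},\qquad k\ge0,\\
F_{2j,2k}&=(-1)^{j+k}\sum_{l\ge1}l\binom jl\binom klr^{2l},\qquad j,k\ge1 .
\end{align*}
\end{Proposition}
\begin{proof}
The values of $R$, $\kappa$ and $p$ follow from Lemma \ref{meaning} and \eqref{kappa}, and \eqref{curve} then gives $q$. Put $P=\lambda^2+1$ and $P'=\mu^2+1$. Equation \eqref{diff} becomes
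\[
q(\lambda)^2-q(\mu)^2=(\lambda^2-\mu^2)\Bigl(1-\frac{r^2}{PP'}\Bigr),
\]
which turns \eqref{kernel} into \eqref{cassini}. Next, $F_{01}=0$, so that
\[
D(\lambda)F_1=\tfrac12(\lambda-q)=\lambda\sum_{l\ge0}C_l\Bigl(\frac{r^2}{4P}\Bigr)^{l+1}.
\]
Since $q$ is odd, the part of \eqref{cassini} that is even in $\lambda$ equals $-\frac12\log(1-r^2/(PP'))$. Both formulas now follow from $P^{-l}=\sum_{j\ge l}(-1)^{j-l}\binom{j-1}{l-1}\lambda^{-2j}$.
\end{proof}

For example, $F_{11}=r^2/4$, $F_{22}=r^2$ and $F_{13}=\frac3{16}r^4-\frac34r^2$. These values satisfy \eqref{first}, but not the first dToda equation $F_{11}=R$.

\subsection{Convex potentials on two parallel segments}
Let $K=\{x\pm ic:|x|\le L\}$ with $c>0$, and let $V(x\pm ic)=v(x)$ with $v\in C^2$. Put $v_\T(x)=v(x)-\sum T_k\re(x+ic)^k$. Up to a constant factor,
\[
Z^{\rm sp}_n=\int_{[-L,L]^n}\prod_{i<j}(x_i-x_j)^2\bigl((x_i-x_j)^2+4c^2\bigr)\prod_je^{-2Nv_\T(x_j)}dx_j .
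\]
At $c=0$ this integral is the symplectic ensemble of \cite{KP}, with a cutoff.

\begin{Proposition}
On the set of times where $T_0>0$ and $v_\T''>0$ on $[-L,L]$, the free energy is $C^2$ and solves the dPfaff hierarchy with $\kappa>2$.
\end{Proposition}
\begin{proof}
Let $\nu_1$ be the projection of $\nu$ to the real axis. Since $\nu$ is symmetric,
\[
2U^\nu(x+ic)=\int k(x-y)\,d\nu_1(y),\qquad k(s)=-\log|s|-\tfrac12\log(s^2+4c^2).
\]
For $s\ne0$ we have $k''(s)=s^{-2}+(s^2-4c^2)(s^2+4c^2)^{-2}>0$. Hence $h(x)=(\phi+V)(x+ic)$ is strictly convex on every open interval that misses $\operatorname{supp}\nu_1$. It is continuous up to the ends of the interval, by monotone convergence, and it is nonnegative there by \eqref{frost}. So $h$ cannot be $\le0$ at both ends. Since $h\le0$ on the support, it follows that $\operatorname{supp}\nu_1$ is an interval and that $h>0$ outside it. In particular $S$ is a mirror pair.

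It remains to prove regularity. Fix $\T$, and write $S_t,\nu_t,\phi_t$ for the objects of mass $t$. Lemma \ref{compare} gives a constant $C$ such that
\[
|\phi_t-\phi_{t'}|\le C(t'-t)\quad\text{outside }S_t,\qquad T_0/2\le t<t'.
\]
As $t\uparrow T_0$, the functions $\phi_t$ thus converge uniformly off $K$, which has area zero. So $\nu_t\to\nu_{T_0}$ as distributions, and $S_{T_0}$ is the closure of $\bigcup_{t<T_0}S_t$. This closure adds at most four points.

Next suppose that $z\in S_t$ for all $t>T_0$, while $z\notin S_{T_0}$. The same estimate gives $(\phi_{T_0}+V)(z)\le0$, contrary to $h>0$. So $S_{T_0}=\bigcap_{t>T_0}S_t$.

Capacity is continuous under increasing unions and under decreasing intersections of compact sets. Hence $(T_0,\T)$ is regular, and Theorems \ref{hessian} and \ref{main} apply.
\end{proof}

\section{Appendix A: The large $N$ limit}
We verify the second limit in \eqref{limit} for continuous $V$, when $K$ is a disc centered at $0$ or the pair of segments above. The method is the usual one (compare \cite{HM}, and \cite{BC} for the quaternionic ensemble).

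For the upper bound, let $J_M$ be the functional $J$ with $\log|z-\zeta|$ replaced by $\max(\log|z-\zeta|,-M)$. Put $\nu_n=\frac{T_0}{2n}\sum_j(\delta_{z_j}+\delta_{\bar z_j})$. The logarithm of the integrand of $Z^{\rm sp}_n$ is at most $2N^2J_M(\nu_n)+o(N^2)$, uniformly on $K^n$. The functionals $J_M$ are weakly continuous on a compact set of measures and decrease to $J$. Hence $\max J_M\downarrow F$, and $\limsup N^{-2}\log Z_n^{\rm sp}\le2F$.

For the lower bound, let $\varphi$ be a bounded symmetric probability density with respect to $\alpha$. Apply Jensen's inequality with the $z_j$ independent and of density $\varphi$. The entropy and the factors $|z_j-\bar z_j|$ contribute $O(n)$, so
\[
\liminf N^{-2}\log Z_n^{\rm sp}\ge2J(T_0\varphi\,\alpha).
\]
To approximate the maximizer, contract it by the factor $1-\delta$ and convolve it with the uniform distribution on a sufficiently small disc. The contraction changes $I$ by $O(\delta)$. The convolution does not increase $I$, because $I$ is translation invariant and convex on measures of fixed mass. For the two segments, do the same in the horizontal direction on each segment; their mutual energy has a continuous kernel. In both cases we obtain densities $\varphi$ with $J(T_0\varphi\,\alpha)\to F$, which proves the claim.

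\end{document}
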